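\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Res}{\mathop{\mathrm{Res}}\limits}
\def\qed{\hfill$\Box$\medskip}

\title{SOS model partition function and the minimal number\\ of Izergin determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many determinants of Izergin's type are needed to express the partition function of the elliptic SOS model on an $n\times n$ lattice with domain-wall boundary conditions. Let $N\le\infty$ be the order of the anisotropy parameter on the elliptic curve. For all but finitely many values of the dynamical parameter modulo the periods, the answer is $\min(\lceil n/2\rceil,N-1)$. We give an explicit formula with this number of terms. We prove that it cannot be shortened by using other kernels depending on the difference of the spectral parameters, whatever the prefactor. We also prove that, with the usual prefactor, it cannot be shortened by using arbitrary meromorphic functions of one spectral parameter as entries.
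\end{abstract}

\section{Introduction}

The purpose of this paper is to find the shortest elliptic analogue of Izergin's formula. Izergin \cite{I} showed that the partition function of the 6-vertex model with domain-wall boundary conditions (DWBC) is an explicit product times one determinant $\det\|f(u_i-v_j)\|_{i,j=1}^n$, where $u_i$, $v_j$ are the spectral parameters. We call any determinant of this shape an {\it Izergin determinant}.

Pakuliak, Rubtsov and Silantyev \cite{PRS} identified the partition function $Z_n$ of the elliptic Solid-On-Solid (SOS) model with the kernel of a projection of elliptic currents. Their main theorem expresses it as a sum of $n!$ terms. They also stated, without proof, that a single determinant is impossible. Rosengren \cite{R} found the same sum independently and transformed it into a sum of $2^n$ Frobenius determinants. From this he derived an infinite series of Izergin determinants for a general anisotropy parameter $\hbar$, and a sum of $N-1$ of them when $N\hbar$ is an integer. Lagrange interpolation turns his identity into a sum of $n+1$ Izergin determinants for any $\hbar$. We know of no earlier proof of a lower bound.

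Formulae of other kinds are also known. Galleas \cite{G1,G2,G3} derived determinant representations from functional equations. The one in \cite{G1} is a ratio of determinants of size $n(n+3)/2$, whose entries involve all the spectral parameters at once. Rosengren \cite{R2} obtained a sum of two Pfaffians at a cubic root of unity. Filali \cite{F} showed that one determinant suffices when a wall is replaced by a reflecting end.

Let $N$, $2\le N\le\infty$, be the order of $\hbar$ on the elliptic curve, and put
\begin{equation}\label{m}
 m=\min\big(\lceil n/2\rceil,\,N-1\big).
\end{equation}
We prove the following for all $n$, all $\hbar$ and every elliptic curve, excluding only finitely many values of the dynamical parameter modulo the periods.
\begin{itemize}
\item $Z_n$ is an explicit product times a sum of $m$ Izergin determinants (Theorem~\ref{th1}).
\item No non-zero linear combination of fewer than $m$ Izergin determinants with meromorphic kernels vanishes on the zero set of $Z_n$. Hence no other prefactor gives a shorter sum (Theorem~\ref{th2}).
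\item With the usual prefactor, multiplied by any meromorphic function of $\sum(u_i-v_i)$, one still needs $m$ terms when determinants $\det\|f_i(v_j)\|$ are allowed. Here the functions $f_i$ may depend on $u_1,\ldots,u_n$ in any way (Theorem~\ref{th3}).
\end{itemize}
In particular, in either of these senses a single determinant exists precisely when $n\le2$ or $N=2$. The lower bounds do not concern matrices whose entries depend on all the variables, such as those of \cite{G1}. We also do not treat arbitrary entries together with an arbitrary prefactor.

The upper bound comes from applying Gauss quadrature to Rosengren's identity and tuning its free parameter so as to gain one more moment. The polynomial that gives the nodes is a special case of the elliptic hypergeometric polynomials of Tsujimoto and Zhedanov \cite{TZ}. The last step in the proof of Theorem~\ref{th3} is the standard rank bound by skew-catalecticant matrices (see \cite{ABMM}).

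In Section~\ref{sec2} we recall the model and collect the analytical properties of $Z_n$. Section~\ref{sec3} contains the determinant formula and Section~\ref{sec4} the two lower bounds. Special and limiting cases are discussed in Section~\ref{sec5}. A lemma on entire sums of determinants is proved in the appendix.

\section{Partition function for the SOS model}\label{sec2}

\subsection{Description of the model}

Let $\Gamma=\mathbb Z+\tau\mathbb Z$ with $\mathrm{Im}\,\tau>0$. Let $\theta$ be the odd theta-function with
\[
 \theta(x+1)=-\theta(x),\qquad \theta(x+\tau)=-e^{-2\pi ix-\pi i\tau}\theta(x),\qquad\theta'(0)=1 .
\]
We fix $\hbar\notin\Gamma$ and denote its order in $\C/\Gamma$ by $N$. We write
\[
 \lambda_k=\lambda+k\hbar,\qquad s=\sum_{i=1}^n(u_i-v_i),\qquad
 G_\gamma(x)=\frac{\theta(x+\gamma)}{\theta(x)\theta(\gamma)} .
\]
Throughout, $\lambda_k\notin\Gamma$ for $0\le k\le 2m$. By \eqref{m}, the same then holds for $0\le k\le n$.

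We use the conventions of \cite{PRS}. A configuration consists of heights $d_{ij}$, $0\le i,j\le n$, such that neighbouring heights differ by $\pm1$. The DWBC are $\hbar d_{k0}=\hbar d_{0k}=\lambda_k$ and $\hbar d_{kn}=\hbar d_{nk}=\lambda_{n-k}$. The vertex $(i,j)$, $1\le i,j\le n$, has the weight $W(d_{i,j-1},d_{i-1,j-1},d_{i-1,j},d_{ij})$, where, with $x=u_i-v_j$,
\begin{gather*}
 W(d\pm1,d\pm2,d\pm1,d)=\theta(x+\hbar),\\
 W(d\mp1,d,d\pm1,d)=\frac{\theta(x)\theta(\hbar d\pm\hbar)}{\theta(\hbar d)},\qquad
 W(d\mp1,d,d\mp1,d)=\frac{\theta(\hbar d\pm x)\theta(\hbar)}{\theta(\hbar d)} .
\end{gather*}
The partition function $Z_n(u;v;\lambda)$ is the sum over configurations of the product of these weights. We set $Z_0=1$.

\subsection{Analytical properties of the partition function}

An elliptic polynomial of degree $n$ and norm $\alpha$ is a function $C\prod_{k=1}^n\theta(x-a_k)$ with $\sum a_k=\alpha$. We use the following known facts (\cite[Propositions 1--3]{PRS}, \cite[Section 3]{R}). The function $Z_n$ is symmetric in the $u_i$ and in the $v_j$. It is an elliptic polynomial of degree $n$ in each $u_i$, with norm $\sum v_j+\lambda$, and in each $v_j$, with norm $\sum u_i-\lambda$. If a prime denotes omission of the last variable, then
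\begin{align}
 Z_n\big|_{u_n=v_n}&=\theta(\hbar)\prod_{k<n}\theta(v_n-v_k+\hbar)\theta(u_k-v_n+\hbar)\;Z_{n-1}(u';v';\lambda+\hbar),\label{rec1}\\
 Z_n\big|_{u_n=v_n-\hbar}&=\frac{\theta(\hbar)\theta(\lambda_n)}{\theta(\lambda_{n-1})}\prod_{k<n}\theta(v_n-v_k-\hbar)\theta(u_k-v_n)\;Z_{n-1}(u';v';\lambda).\label{rec2}
\end{align}
In particular, $Z_n$ vanishes on the {\it wheels}, that is, on the subspaces
\[
 u_i-v_j=c,\quad u_i-v_k=d,\qquad c\in\Gamma,\quad d\in\Gamma-\hbar .
\]

It is convenient to normalize the partition function as follows:
\[
 F_n(u;v;\lambda)=\frac{Z_n(u;v;\lambda)\prod_{i<j}\theta(u_i-u_j)\theta(v_j-v_i)}
 {\theta(\lambda_n)\prod_{i,j}\theta(u_i-v_j)\theta(u_i-v_j+\hbar)},\qquad
 E_n=\theta(s+\lambda_n)F_n .
\]
Comparing the norms of the numerator and the denominator, we see that $E_n$ is elliptic in each $v_j$. The recursions become
\begin{equation}\label{res}
 \Res_{u_n-v_n=0}F_n=F_{n-1}(u';v';\lambda+\hbar),\qquad
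 -\Res_{u_n-v_n=-\hbar}F_n=F_{n-1}(u';v';\lambda),
\end{equation}
where residues are taken in the variable $u_n-v_n$. We have $F_0=1/\theta(\lambda)$ and, with $x=u_1-v_1$,
\[
 F_1(x;\lambda)=\frac{\theta(\hbar)\theta(\lambda-x)}{\theta(\lambda)\theta(\lambda+\hbar)\theta(x)\theta(x+\hbar)} .
\]
Let $g$ be an entire function. Apply to $g(s)F_n$ the first operation of \eqref{res} in $k$ of the pairs $(u_i,v_i)$, $i\ge2$, and the second operation in the remaining $n-1-k$ of these pairs. The result is
\begin{equation}\label{h}
 h_k(x)=g\big(x-(n-1-k)\hbar\big)F_1(x;\lambda_k),\qquad 0\le k\le n-1 .
\end{equation}

\begin{lemma}\label{zeros}
Let $N\ge3$, $n\ge2$ and $b,c\in\C$. Then $Z_n$ does not vanish identically on any of the following subspaces:
\begin{itemize}
\item[\rm(i)] $u_1-v_1=c$;
\item[\rm(ii)] $v_1-v_2=c$;
\item[\rm(iii)] $\{u_n-v_n=c,\ u_n-v_1=b\}$ and $\{u_n-v_n=c,\ u_1-v_n=b\}$, provided that $n\ge3$ and $c\notin\Gamma\cup(\Gamma-\hbar)$.
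\end{itemize}
\end{lemma}

\noindent
(i) Apply \eqref{rec1} or \eqref{rec2} in all pairs but the first. If $Z_n$ vanished, we would get $\theta(\lambda_k-c)=0$ for both $k=0$ and $k=1$, which is impossible.

(ii) The substitutions $u_1=v_1$ and $u_1=v_1-\hbar$ would give $\theta(c+\hbar)=\theta(c-\hbar)=0$. This contradicts $2\hbar\notin\Gamma$.

(iii) On the first subspace substitute $u_1=v_n$ or $u_1=v_n-\hbar$. On the second substitute $v_1=u_n$ or $v_1=u_n+\hbar$. The resulting factor $Z_{n-1}$ is non-zero by (i). In both cases vanishing would give
\[
 \theta(c+\hbar)\theta(b-c+\hbar)=\theta(c)\theta(b-c-\hbar)=0,
\]
and again $2\hbar\in\Gamma$. \qed

We call $\lambda$ {\it regular} if none of the determinants
\begin{equation}\label{reg}
 \det\|F_1(z-i\hbar;\lambda_{i+j})\|_{i,j=0}^{\mu-1},\qquad
 \det\|E_1(z;\lambda_{i+j})\|_{i,j=0}^{\mu-1},\qquad 1\le\mu\le m,
\end{equation}
vanishes identically in $z$. A value that is regular for $n$ is also regular for $n-1$.

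\begin{lemma}\label{regular}
All but finitely many $\lambda$ modulo $\Gamma$ are regular.
\end{lemma}

\noindent
Fix a generic $z$ and regard \eqref{reg} as meromorphic functions of $\lambda$. Since $\mu<N$, at $\lambda=-(\mu-1)\hbar$ the only one of $\lambda_0,\ldots,\lambda_{2\mu-1}$ lying in $\Gamma$ is $\lambda_{\mu-1}$. At this point all entries have at most simple poles. The residue is non-zero for $i+j=\mu-1$ and zero for $i+j>\mu-1$. So each determinant has a pole of order $\mu$ and is not identically zero. Shifting $\lambda$ by a period only rescales rows and columns. The zeros therefore form a discrete $\Gamma$-invariant set. \qed

\section{Determinant formula for the partition function}\label{sec3}

For $\gamma\notin\Gamma$ put
\[
 D(t)=\det\big\|tG_\gamma(u_i-v_j)-G_\gamma(u_i-v_j+\hbar)\big\|_{i,j=1}^n=\sum_{k=0}^nD_kt^k,
 \qquad c_k=\frac{\theta(\lambda_k+\gamma)}{\theta(\lambda_k)} .
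\]
We start from Rosengren's identity \cite[Theorem 5.1]{R}, written in the following form.

\begin{prop}\label{ros}
$\displaystyle\theta(s+\lambda_n+\gamma)F_n=\sum_{k=0}^nc_kD_k$.
\end{prop}

\noindent
We recall the proof. The case $n=0$ is clear. As functions of $v_n$, both sides have the multipliers $1$ and $e^{2\pi i\gamma}$, and simple poles at $u_i$ and $u_i+\hbar$. Their residues agree by \eqref{res}, antisymmetry and induction. The difference is entire, so it vanishes because $\gamma\notin\Gamma$. \qed

If $c_k=\sum_aw_at_a^k$ for $0\le k\le n$, the right-hand side becomes $\sum_aw_aD(t_a)$. To achieve this with $m$ nodes, we choose
\begin{equation}\label{P}
 \gamma=-(m+1)\lambda_m,\qquad P(t)=\sum_{l=0}^mp_lt^l,\qquad
 p_l=\frac{\prod_{k=0}^m\theta(\lambda_{k+l})}{\prod_{0\le k\le m,\,k\ne l}\theta\big((l-k)\hbar\big)} .
\end{equation}
The denominators are non-zero because $m<N$.

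\begin{prop}\label{quad}
For all but finitely many $\lambda$ modulo $\Gamma$, we have $\gamma\notin\Gamma$ and $P$ has $m$ distinct roots. Moreover,
\begin{equation}\label{lin}
 \sum_{l=0}^mp_lc_{j+l}=0,\qquad 0\le j\le n-m .
\end{equation}
\end{prop}

\noindent
By the choice of $\gamma$, the function
\[
 \frac{\theta(z+\lambda_j+\gamma)}{\theta(z+\lambda_j)}\prod_{k=0}^m\frac{\theta(z+\lambda_k)}{\theta(z-k\hbar)}
\]
is elliptic in $z$. It has no pole coming from $\theta(z+\lambda_j)$. This is clear for $j\le m$. If $j>m$, then $n>2m$, so $m=N-1$ and $\lambda_j$ is congruent to some $\lambda_k$ with $k\le m$. The residue at $z=l\hbar$ is $p_lc_{j+l}$, and \eqref{lin} follows.

As $\lambda\to-m\hbar$, the numerator and the denominator of $p_l/\theta(\lambda_m)$ both become the product of $\theta(k\hbar)$ over $l-m\le k\le l$, $k\ne0$. Hence
\[
 P(t)/\theta(\lambda_m)\longrightarrow1+t+\cdots+t^m ,
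\]
and the discriminant of $P$ is a non-zero entire function of $\lambda$. Shifting $\lambda$ by a period only rescales $P$ and $t$. So the discriminant has finitely many zeros modulo $\Gamma$. The condition $\gamma\in\Gamma$ also excludes finitely many values. \qed

Let $t_1,\ldots,t_m$ be the roots of $P$, and set
\begin{equation}\label{w}
 w_a=\frac1{P'(t_a)}\sum_{0\le k<l\le m}c_k\,p_l\,t_a^{\,l-k-1}.
\end{equation}

\begin{theorem}\label{th1}
For all but finitely many $\lambda$ modulo $\Gamma$, the partition function of the SOS model with DWBC is
\begin{multline}\label{main}
 Z_n(u;v;\lambda)=\frac{\theta(\lambda_n)}{\theta(s+\lambda_n+\gamma)}\,
 \frac{\prod_{i,j}\theta(u_i-v_j)\theta(u_i-v_j+\hbar)}{\prod_{i<j}\theta(u_i-u_j)\theta(v_j-v_i)}\\
 \times\sum_{a=1}^mw_a\det\big\|t_aG_\gamma(u_i-v_j)-G_\gamma(u_i-v_j+\hbar)\big\|_{i,j=1}^n .
\end{multline}
Here $m=\min(\lceil n/2\rceil,N-1)$, and the numbers $\gamma$, $t_a$, $w_a$ given by \eqref{P} and \eqref{w} do not depend on the spectral parameters.
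\end{theorem}

\noindent
The number $w_a$ is the value of the functional $t^k\mapsto c_k$ on the Lagrange polynomial $P(t)/\big((t-t_a)P'(t_a)\big)$. Hence $c_k=\sum_aw_at_a^k$ for $k<m$. Both sides satisfy the recursion \eqref{lin}, and $p_m\ne0$, so the equality holds for all $k\le n$. It remains to apply Proposition~\ref{ros}. \qed

\begin{remark}
For $n=2$ there is one determinant, with $\gamma=-2\lambda_1$ and $t_1=\theta(\lambda)/\theta(\lambda_2)$. For every $n$, the main theorem of \cite{PRS} shows that \eqref{main} also computes the normalized kernel of the projection of a product of $n$ total currents.
\end{remark}

\section{The minimal number of determinants}\label{sec4}

Both theorems of this section are trivial for $m=1$. In the proofs we therefore assume $m\ge2$, so that $N\ge3$ and $n\ge2m-1\ge3$.

\subsection{Arbitrary prefactors}

Consider a sum
\begin{equation}\label{T}
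 T(u;v)=\sum_{a=1}^r\rho_a(s)\det\|f_a(u_i-v_j)\|_{i,j=1}^n ,
\end{equation}
where the $f_a$ are meromorphic and the $\rho_a$ are non-zero entire functions on $\C$. We say that $T$ {\it represents} $Z_n$ if $T\not\equiv0$ and $T$ vanishes at every zero of $Z_n$ where all the entries are finite. This covers every identity $T=QZ_n$ in which $Q\not\equiv0$ is meromorphic and has no pole along a component of $\{Z_n=0\}$. Some such restriction is necessary, since otherwise one could take $Q=T/Z_n$ with any $T$.

\begin{theorem}\label{th2}
Let $\lambda$ be regular and let $T$ represent $Z_n$. If the coefficients $\rho_a$ are constant, then $r\ge m$. The same bound holds for arbitrary $\rho_a$, provided that $T$ is not entire.
\end{theorem}

\noindent
If $T$ is entire, then by Lemma~\ref{zeros}(i) and continuity it vanishes on the whole zero set of $Z_n$, and so on the wheels. For constant $\rho_a$ this is excluded by Lemma~\ref{entire} of the appendix. It therefore suffices to prove the second assertion, which we do by induction on $n$. The main point is that the residues of $T$ are forced to be those of $g(s)F_n$ for some function $g$.

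Put $s'=\sum_{i<n}(u_i-v_i)$ and $M_a=\det\|f_a(u_i-v_j)\|_{i,j<n}$. In the variable $\xi=u_n-v_n-c$, the polar part of $T$ along $\xi=0$ is that of
\begin{equation}\label{polar}
 \sum_a\rho_a(s'+c+\xi)f_a(c+\xi)M_a .
\end{equation}
Its coefficients depend only on $u',v'$, and they are again sums of the form \eqref{T}, with $n-1$ in place of $n$. Let $\nu(c)\ge0$ be the order of the pole. If $\nu(c)>0$, let $T_c(u';v')$ be the leading coefficient.

\medskip\noindent
{\it Step 1: $\nu(c)=0$ for $c\notin\Gamma\cup(\Gamma-\hbar)$.}
Suppose that $\nu(c)>0$. For generic $u',v'$, the function $Z_n(u',w;v',w-c;\lambda)$ is a non-zero elliptic polynomial of degree $2n-2$ in $w$. Choose one of its zeros $w(u',v')$, holomorphic on an open set. By Lemma~\ref{zeros}(iii), none of the functions $w-v_j$, $u_i-w$ with $i,j<n$ is constant. So for generic $u',v'$ in this set, $\xi^{\nu(c)}T$ is holomorphic near the corresponding zero of $Z_n$. By Lemma~\ref{zeros}(i), this point is a limit of zeros of $Z_n$ with $\xi\ne0$. Hence $T_c(u';v')=0$, a contradiction.

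\medskip\noindent
{\it Step 2: expansion near a wheel.}
Write $Z^\pm$, $F^\pm$, $E^\pm$ for $Z_{n-1}$, $F_{n-1}$, $E_{n-1}$ in the variables $u',v'$. The sign $+$ means the dynamical parameter $\lambda+\hbar$, and the sign $-$ means $\lambda$. In functions of $u',v'$ we display only the last argument $v_{n-1}$.

Let $c\in\Gamma$, $d\in\Gamma-\hbar$, and put $w=u_n$, $\xi=w-v_n-c$, $\eta=w-v_{n-1}-d$. Near a generic point of the wheel $\xi=\eta=0$, formula \eqref{res}, ellipticity and antisymmetry give
\[
 E_n=\xi^{-1}E^+(v_{n-1})+\eta^{-1}E^-(v_n)+\text{(a holomorphic function)} .
\]
Here $\xi\eta E_n$ is $Z_n$ times a non-vanishing function. So, with the other variables fixed, $Z_n=0$ is a smooth curve through $\xi=\eta=0$, along which
\[
 \xi/\eta\longrightarrow-E^+(w-d)/E^-(w-c)\ne0,\infty .
\]
Now expand the determinants in \eqref{T} along the last row. Up to a holomorphic function, $T$ is the sum of its polar parts in $\xi$ and in $\eta$. When present, these begin with $\xi^{-\nu(c)}T_c(v_{n-1})$ and $-\eta^{-\nu(d)}T_d(v_n)$. Since $T$ vanishes on the punctured curve, $\nu(c)=\nu(d)$. Thus $\nu(\cdot)$ has the same value $\nu$ on all of $\Gamma\cup(\Gamma-\hbar)$, and $\nu\ge1$ by Step~1. Cancellation of the leading terms gives
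\begin{equation}\label{rel}
 \frac{T_c(w-d)}{E^+(w-d)^\nu}=\frac{T_d(w-c)}{\big(-E^-(w-c)\big)^\nu}.
\end{equation}
Since $T_c$ and $T_d$ do not involve $u_n$, this is a functional equation in the free variable $w$.

\medskip\noindent
{\it Step 3: solution of the functional equation.}
Put $g_+=T_0/(F^+)^\nu$ and $g_-=T_{-\hbar}/(-F^-)^\nu$. For $c=0$, $d=-\hbar$, equation \eqref{rel} reads
\begin{equation}\label{gpm}
 g_+(y+\hbar)=g_-(y).
\end{equation}
By Steps 1 and 2, the functions $T_0$ and $T_{-\hbar}$ become entire after multiplication by $\prod_{i,j<n}\big(\theta(u_i-v_j)\theta(u_i-v_j+\hbar)\big)^\nu$. Hence, for generic values of the other variables, $g_\pm(y)$ can have poles only at $y\in v_j+\Gamma$, $j\le n-2$, and at the zeros of $Z^\pm(y)$. By Lemma~\ref{zeros}(ii), a pole of both sides of \eqref{gpm} must be a common zero of $Z^-(y)$ and $Z^+(y+\hbar)$.

Since $\C/\Gamma$ is compact, the existence of such a zero is an analytic condition on the other variables. It fails when $u'$ is generic and $v_j=u_j$ for $j\le n-2$. Indeed, by \eqref{rec1} the two sets of zeros modulo $\Gamma$ are then
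\[
 \{u_1+\hbar,\ldots,u_{n-2}+\hbar,\ u_{n-1}-\lambda_{n-2}\},\qquad
 \{u_1,\ldots,u_{n-2},\ u_{n-1}-\lambda_n\},
\]
and they are disjoint because $2\hbar\notin\Gamma$. So generically $g_+$ has no pole in $y$. By symmetry, it is entire in $v'$ for generic $u'$.

Next, put $R_c=T_c/(E^+)^\nu$ for $c\in\Gamma$. Equation \eqref{rel} implies $R_c(y)=R_0(y-c)$. The functions $R_c$ and $R_0$ acquire the same sign under $v_1\leftrightarrow v_{n-1}$. Hence shifting $v_1$ by $c$ has the same effect on $R_0$ as shifting $v_{n-1}$ by $c$. This is then also true of $g_+=\theta(s'+\lambda_n)^\nu R_0$. So $g_+(v_1+z,v_2,\ldots,v_{n-1}-z)$ is an entire elliptic function of $z$, that is, a constant. By symmetry,
\[
 T_0=g(u',s')\,(F^+)^\nu ,
\]
where $g\not\equiv0$ is entire in $s'$ for generic $u'$.

\medskip\noindent
{\it Step 4: $\nu=1$ and $g$ does not depend on $u'$.}
The function $T_0$ is a sum of the form \eqref{T}, and it has a pole of order $\nu$ along $u_1=v_1$. Put $\xi_j=u_1-v_j$ and work near a generic point of $\xi_1=\xi_2=0$. Expansion along the first row shows that the part of $(\xi_1\xi_2)^\nu T_0$ of lowest degree in $\xi_1,\xi_2$ is a non-zero multiple of $\xi_1^\nu-\xi_2^\nu$. On the other hand, $\xi_1\xi_2F^+$ is holomorphic and divisible by $\xi_1-\xi_2$. Hence $(\xi_1-\xi_2)^\nu$ divides $\xi_1^\nu-\xi_2^\nu$, which forces $\nu=1$.

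The residue of $T_0$ at $u_1=v_1$ is $g(u',s')F_{n-2}$. As in \eqref{polar}, it does not depend on the common value of $u_1$ and $v_1$. Since $n\ge3$, the sum $s'$ remains a free variable on this hyperplane. So $g$ does not depend on $u_1$, nor, by symmetry, on any $u_i$. Together with \eqref{gpm}, this gives
\begin{equation}\label{forced}
 T_0=g(s')F^+,\qquad T_{-\hbar}=-g(s'-\hbar)F^- .
\end{equation}
These are exactly the residues of $g(s)F_n$.

\medskip\noindent
{\it Step 5: counting the terms.}
Suppose first that $M_1,\ldots,M_r$ are linearly dependent over the meromorphic functions of $s'$. Then $T_{-\hbar}$, multiplied by a non-zero entire function of $s'$, is a sum of the form \eqref{T} with at most $r-1$ terms. By \eqref{forced} and Lemma~\ref{zeros}(i), it represents $Z_{n-1}(u';v';\lambda)$ and is not entire. The number \eqref{m} drops by at most one when $n$ is replaced by $n-1$. So the induction hypothesis gives $r-1\ge m-1$.

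Suppose now that the $M_a$ are independent. Then \eqref{polar} and $\nu=1$ show that each $f_a$ has at most simple poles at $0$ and $-\hbar$. Denote the residues by $\alpha_a$ and $-\beta_a$. Taking residues of $T$ in all pairs but the first, we obtain from \eqref{forced} and \eqref{h}
\[
 g\big(x-(n-1-k)\hbar\big)F_1(x;\lambda_k)
 =\sum_{a=1}^r\alpha_a^k\beta_a^{\,n-1-k}\rho_a\big(x-(n-1-k)\hbar\big)f_a(x).
\]
Substitute $k=i+j$ and $x=z-i\hbar$, where $0\le i,j\le m-1$. With $z_j=z-(n-1-j)\hbar$, this becomes
\[
 F_1(z-i\hbar;\lambda_{i+j})\,g(z_j)
 =\sum_{a=1}^r\Big(\alpha_a^i\beta_a^{\,m-1-i}f_a(z-i\hbar)\Big)\Big(\alpha_a^j\beta_a^{\,n-m-j}\rho_a(z_j)\Big).
\]
The $m\times m$ matrix on the right has rank at most $r$. The one on the left is invertible for generic $z$, because $\lambda$ is regular. Hence $r\ge m$. \qed

\subsection{Arbitrary entries}

We now fix $u$, so that all the functions below may depend on it in any way. Factors that involve only one of the $v_j$ at a time can be absorbed into the determinants.

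\begin{theorem}\label{th3}
Let $\lambda$ be regular and let $u_i-u_j\notin\Gamma\cup(\Gamma\pm\hbar)$ for $i\ne j$. Suppose that, as functions of $v$,
\begin{equation}\label{slater}
 g(s)F_n(u;v;\lambda)=\sum_{a=1}^r\det\|f_{a,i}(v_j)\|_{i,j=1}^n ,
\end{equation}
where $g\not\equiv0$ and the $f_{a,i}$ are meromorphic on $\C$. Then $r\ge m$.
\end{theorem}

\noindent
Denote the function \eqref{slater} by $T$. The assumption on $u$ ensures that \eqref{res} can be iterated. In particular, $Z_n$ is not identically zero in $v$.

\medskip\noindent
{\it Step 1: $g$ is entire.}
If $g$ has a pole at $c$, then $Z_n$ vanishes for $s=c$, and hence for $s\in c+\Gamma$. Take $v$ with $v_1=u_1$, $v_2=u_1+\hbar$ and $v_3,\ldots,v_n$ generic. The function $Z_n(u;v_1+z,\ldots,v_n+z;\lambda)$ is an elliptic polynomial of degree $n^2$ in $z$. It vanishes at the $n^2$ solutions of $s-nz\in c+\Gamma$ and at the further point $z=0$, so it is zero. Thus $Z_n$ vanishes whenever $v_2=v_1+\hbar$. By symmetry it has the $2n-2>n$ zeros $v_1=v_j\pm\hbar$, $j\ge2$, which is impossible.

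\medskip\noindent
{\it Step 2: there is a linear functional $L$ on meromorphic functions such that the functions \eqref{h} satisfy $\det\|L(h_{i+j})\|_{i,j=0}^{m-1}\ne0$.}
Put $R(x)=g(x)/\theta(x+\lambda_n)$, so that $T=R(s)E_n$. For $\omega\in\Gamma$ we have $R(s-\omega)E_n=T(v_1,v_2+\omega,v_3,\ldots)$. As a function of $v_1$, this lies in the span of the $f_{a,i}$. So the $\Gamma$-translates of $R$ span a finite-dimensional space, which contains a common eigenvector $\sum_\omega b_\omega R(x+\omega)$ of the translations. This eigenvector has at most a simple pole at $-\lambda_n$ and no other pole modulo $\Gamma$. It is therefore a non-zero multiple of $e^{\kappa x}\theta(x+\lambda_n+\delta)/\theta(x+\lambda_n)$, where either $\delta=0$ or $\delta\notin\Gamma$.

We have $h_k(x)=R(x-(n-1-k)\hbar)E_1(x;\lambda_k)$, and $E_1$ is elliptic in $x$. Hence
\[
 \sum_\omega b_\omega h_k(x+\omega)=Ce^{\kappa(x+k\hbar)}\,\theta(x+\lambda_{k+1}+\delta)F_1(x;\lambda_k),\qquad C\ne0 .
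\]
For $k=i+j$ the exponential only rescales rows and columns. If $\delta=0$, we evaluate this expression at a generic point and use the regularity of $\lambda$. If $\delta\notin\Gamma$, we take the residue at $x=-\hbar$ or at $x=0$. Up to rescaling, this gives the matrix $\|G_\delta(\lambda_{i+j})\|$ or $\|G_\delta(\lambda_{i+j+1})\|$. By the Frobenius formula \cite{Fr}
\[
 \det\|G_\delta(x_i-y_j)\|=\frac{\theta\big(\delta+\sum(x_i-y_i)\big)\prod_{i<j}\theta(x_i-x_j)\theta(y_j-y_i)}{\theta(\delta)\prod_{i,j}\theta(x_i-y_j)},
\]
their determinants are non-zero multiples of $\theta(\delta+m\lambda_{m-1})$ and $\theta(\delta+m\lambda_m)$. They cannot both vanish, since $m\hbar\notin\Gamma$.

\medskip\noindent
{\it Step 3: counting the terms.}
Applying one linear functional in each variable $v_j$ turns $T$ into an alternating $n$-form on functionals. By \eqref{slater} it is a sum of $r$ decomposable forms. Let $A_i$ be the residue at $u_i-v=0$, and let $B_i$ be minus the residue at $u_i-v=-\hbar$. Insert $L$, acting in $x=u_1-v$, and $B_{2m},\ldots,B_n$ into the form. There remains a $(2m-2)$-form $\Omega$, again a sum of $r$ decomposable forms. By Laplace expansion, $\Omega$ has rank at most $r\binom{2m-2}{m-1}$ as a bilinear form on $(m-1)$-vectors.

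Let $K\subset\{2,\ldots,2m-1\}$ have $m-1$ elements, and let $0\le k\le m-1$. Define $e_{K,k}$ as the exterior product, in increasing order of $i$, of $A_i$ for the $k$ smallest $i\in K$ and of $B_i$ for the other $i\in K$. After either residue with index $i$ has been taken, no pole at $u_i$ or $u_i+\hbar$ remains, by \eqref{res}. Hence $\Omega(e_{K,k},e_{K',l})=0$ unless $K'$ is the complement of $K$. In that case it equals $\pm L(h_{k+l})$, with a sign depending only on $K$. By Step~2 the rank of $\Omega$ is at least $m\binom{2m-2}{m-1}$, and so $r\ge m$. \qed

The sum in \eqref{main} satisfies the hypotheses of both theorems with $r=m$. By Lemma~\ref{regular}, both bounds are therefore valid and attained for all but finitely many $\lambda$ modulo $\Gamma$.

\section{Degenerations of the determinant formula}\label{sec5}

Suppose first that $N\hbar\in\mathbb Z$ and $n\ge2N-3$, so that $m=N-1$. Then
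\[
 \frac{p_{l+1}}{p_l}=\frac{\theta(\lambda_{l+N})\,\theta\big((l+1-N)\hbar\big)}{\theta(\lambda_l)\,\theta\big((l+1)\hbar\big)}=1 ,
\]
and the nodes $t_a$ are the non-trivial $N$-th roots of unity. We recover a sum of $N-1$ determinants as in \cite[Section 6]{R}. Our results show that, for generic $\lambda$, Rosengren's number $N-1$ is optimal exactly when $n\ge2N-3$.

The data $\gamma$, $t_a$, $w_a$ do not involve the spectral parameters, so the homogeneous limit $u_i-v_j\to x$ can be taken term by term. It gives a sum of $m$ Hankel determinants:
\[
 Z_n=\frac{\theta(\lambda_n)\big(\theta(x)\theta(x+\hbar)\big)^{n^2}}{\theta(nx+\lambda_n+\gamma)\prod_{k=0}^{n-1}k!^2}
 \sum_{a=1}^mw_a\det\Big\|\partial_x^{\,i+j}\big(t_aG_\gamma(x)-G_\gamma(x+\hbar)\big)\Big\|_{i,j=0}^{n-1}.
\]

Finally, Proposition~\ref{ros} and relation \eqref{lin} survive the limit $\tau\to i\infty$, and the proof that the roots of $P$ are generically distinct is unchanged. So \eqref{main} holds for the trigonometric SOS model and generic $\lambda$, with $\theta(x)=\pi^{-1}\sin\pi x$ and $\Gamma=\mathbb Z$. Our lower bounds use both periods, and we do not claim them in this case. If one then lets $\lambda\to-i\infty$ in Proposition~\ref{ros} with $\gamma$ fixed, all the $c_k$ become equal. The single determinant $D(1)$ remains, which is Izergin's formula.

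\appendix
\section{Entire sums of Izergin determinants}

An exponential polynomial is a finite linear combination of functions $x^ke^{\kappa x}$. We need two standard facts about them.

First, a non-zero exponential polynomial has $O(R)$ zeros in the disc of radius $R$. So it cannot vanish on a coset of $\Gamma$.

Second, an entire function whose $\Gamma$-translates span a finite-dimensional space is an exponential polynomial. Indeed, a basis $\phi$ of this space satisfies $\phi(x+1)=e^X\phi(x)$ and $\phi(x+\tau)=Y\phi(x)$ with commuting matrices $X$, $Y$. The function $e^{-xX}\phi(x)$ is $1$-periodic. Its $k$-th Fourier coefficient vanishes unless $e^{2\pi ik\tau}$ is an eigenvalue of $e^{-\tau X}Y$, and this happens for finitely many $k$.

Regard $f=(f_1,\ldots,f_r)$ as a meromorphic function with values in the algebra $\mathcal A=\C^r$, with the coordinatewise product. Put $\Delta_b=\det\|f(u_i-v_j)\|_{i,j=1}^b$ and $\Delta_0=1$.

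\begin{lemma}\label{entire}
Let $n\ge3$ and let $\ell$ be a linear form on $\mathcal A$. If $\ell(\Delta_n)$ is entire and vanishes on all wheels, then $\ell(\Delta_n)\equiv0$.
\end{lemma}

\noindent
Let $\varphi$ be a linear form and $I\subset\mathcal A$ a subspace such that
\begin{equation}\label{kill}
 \varphi(y_1\cdots y_j\Delta_{b-j})\equiv0\qquad\text{for all }1\le j\le b,\quad y_1,\ldots,y_j\in I .
\end{equation}
The expansion of the determinant of a sum of two matrices shows that $\varphi(\Delta_b)$ does not change when an $I$-valued function is subtracted from $f$.

Take first for $I$ the span of the coefficients of all polar parts of $f$. Extracting polar parts of the entire function $\ell(\Delta_n)$ successively in $u_n-v_n$, $u_{n-1}-v_{n-1},\ldots$ gives \eqref{kill} for $\varphi=\ell$, $b=n$. Subtracting from $f$ its projection onto $I$, we may assume that $f$ is entire.

Now define a subspace $J\subset\mathcal A$ by the property that $\varphi\circ f$ is an exponential polynomial if and only if $\varphi(J)=0$. Then $f$ is the sum of an exponential polynomial and a $J$-valued function. Also, $J$ lies in the span of the values of $f$. Let $\mathcal L_b$ be the set of forms $\ell(y_1\cdots y_{n-b}\,\cdot\,)$ with $y_i\in J$.

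We claim that $\varphi(\Delta_b)$ vanishes on the wheels for $\varphi\in\mathcal L_b$, $2\le b\le n$. This is given for $b=n$. Assume it for some $b\ge3$, and fix $u_i,v_j$, $i,j<b$, on a wheel. Then $\varphi(\Delta_b)=0$ for all $u_b,v_b$. Therefore $\varphi\big(f(u_b-v_b)\Delta_{b-1}\big)$ is a finite sum of products of a function of $u_b$ and a function of $v_b$. So $\varphi(f(x)\Delta_{b-1})$ is an exponential polynomial in $x$, and $\varphi(y\Delta_{b-1})=0$ for $y\in J$. This is the claim for $b-1$.

Next take $\varphi\in\mathcal L_3$ and $u_1=0$, $v_1=-c$, $v_2=-d$, where $c\in\Gamma$, $d\in\Gamma-\hbar$. Expansion along the third column gives
\[
 \varphi\big(f(-v_3)S_1\big)-\varphi\big(f(u_2-v_3)S_2\big)+\varphi\big(f(u_3-v_3)S_3\big)=0,
\]
where $S_i$ is the minor of the first two columns with row $i$ deleted. The minors $S_2$ and $S_3$ are values of $\Delta_2$ on a wheel, so $\varphi(yS_2)=\varphi(yS_3)=0$ for $y\in J$. The last two terms are thus exponential polynomials in $v_3$. Then so is the first, and $\varphi(yS_1)=0$ for $y\in J$.

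In other words, for every $\psi\in\mathcal L_2$ the function $K(x,x')=\psi(f(x)f(x'))$ satisfies
\[
 K(x+\delta,x')=K(x,x'+\delta),\qquad\delta\in\hbar+\Gamma .
\]
The functions $K(\cdot,x')$ span a finite-dimensional space. It is stable under these shifts, and hence under $\Gamma$. So they are exponential polynomials, and $\psi(yf(x'))=0$ for $y\in J$.

We have shown that $\varphi(\Delta_b)\equiv0$ for all $\varphi\in\mathcal L_b$ when $b=1$. The case $b=0$ follows, because $J$ lies in the span of the values of $f$. Let $b\ge2$ and assume this statement for all smaller values. Then \eqref{kill} holds with $I=J$ for every $\varphi\in\mathcal L_b$. So $f$ can be replaced in $\varphi(\Delta_b)$ by an exponential polynomial. Thus $\varphi(\Delta_b)$ is an exponential polynomial in $v_1$ and in $v_2$. It vanishes for $v_1\in u_1+\Gamma$, $v_2\in u_1+\hbar+\Gamma$, so it is zero. The case $b=n$ is the assertion of the lemma. \qed

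\end{document}
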